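\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Fix{\operatorname{Fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Extending large finite group actions on surfaces over $S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $OE_g(n)$ for the largest order of a finite group acting smoothly and
orientation-preservingly on a pair $(S^n,\Sigma_g)$. For every $n$ we find
the constant $c_n=\limsup_g OE_g(n)/(g-1)$ which takes the place of
Hurwitz's $84$.

It is known that $c_3=4$. We prove that $c_4=8$, $c_5=12$, $c_n=24$ for
$6\le n\le9$, $c_{10}=40$, $c_n=48$ for $11\le n\le40$, and $c_n=84$ for
$n\ge41$. For $n\ge6$ we have $8(g+1)\le OE_g(n)\le c_n(g-1)$ for all but
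finitely many $g$, and both bounds are reached infinitely often. In
particular, Hurwitz actions of infinitely many genera extend over $S^n$ if
and only if $n\ge41$.

The upper bounds hold for nonlinear actions, while all the constants are
realized by explicit orthogonal actions.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Sigma_g$ is the closed orientable surface of genus $g>1$, and
$D_\infty$ is the infinite dihedral group. Actions on $\Sigma_g$ and on
$S^n$ are smooth and faithful. Outside Section 2 they preserve orientation
unless we say otherwise.

Denote by $O_g$ the largest order of a finite group acting on $\Sigma_g$.
Classically
$$8(g+1)\le O_g\le 84(g-1).$$
The upper bound is due to Hurwitz, and actions reaching it are called
Hurwitz actions. Macbeath \cite{Mb1} showed that they exist for infinitely
many $g$. Accola \cite{Ac} and Maclachlan \cite{Ma} proved the lower bound,
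and showed that it too is reached infinitely often.

An action of $G$ on $\Sigma_g$ is \emph{extendable over $S^n$} if there are
an action of $G$ on $S^n$ and a smooth equivariant embedding
$\Sigma_g\to S^n$. Let $OE_g(n)$ be the largest order of a group with such
an action. For $n=3$ this number was introduced by Wang, Wang, Zhang and
Zimmermann \cite{WWZZ1}, who found the thirteen genera in which an unknotted
surface has an extendable action of order $12(g-1)$. In \cite{WWZZ2} they
computed $OE_g(3)$ for all $g$. Apart from 23 genera, it is $4(\sqrt g+1)^2$
when $g$ is a square and $4(g+1)$ otherwise. Their method rests on
geometrization and on the list of spherical 3-orbifolds.

Every action extends over some sphere. The least dimension needed has been
bounded in terms of $|G|$ in \cite{Wa}, and computed for periodic maps of
large order in \cite{WWW}. The Euclidean version was solved in \cite{WW}
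for the modular curves of prime level, including the Klein quartic. These
papers fix the action and let the ambient space vary. Here we fix the
sphere, as in \cite{WWZZ1}, and ask what becomes of Hurwitz's theorem. For
$n\ge4$ there are nonlinear actions on $S^n$, and no list of orbifolds is
available.

The paper is organized as follows.

In Section 2 we show that a finitely generated group has arbitrarily large
finite quotients acting on $S^n$ if and only if it has arbitrarily large
finite quotients in $O(n+1)$. This happens exactly when some subgroup of
index at most $(n+1)/2$ maps onto $\Z$ or $D_\infty$
(Theorem \ref{linear}). For $n\equiv1\pmod4$ we find a further obstruction
to preserving the orientation (Proposition \ref{parity}).

In Section 3 we prove the main result (Theorem \ref{main}): the constant
$c_n=\limsup_{g\to\infty}OE_g(n)/(g-1)$ has the following values.
\begin{center}
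\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$ & $3$ & $4$ & $5$ & $6,\dots,9$ & $10$ & $11,\dots,40$ & $\ge41$\\ \hline
$c_n$ & $4$ & $8$ & $12$ & $24$ & $40$ & $48$ & $84$\\ \hline
\end{tabular}

\smallskip Table 1
\end{center}
For $n\ge6$ we get the full analogue of the classical inequalities:
$8(g+1)\le OE_g(n)\le c_n(g-1)$ for all large $g$, and each bound is reached
infinitely often. So the order $12(g-1)$ of \cite{WWZZ1} is first reached
infinitely often in $S^5$, and the order $84(g-1)$ in $S^{41}$.

Section 4 contains the constructions. Most of the surfaces lie in the
standard torus of an odd-dimensional sphere. In particular, Macbeath's
Hurwitz surfaces of genus $2m^6+1$ all lie equivariantly in $S^{41}$.
Example \ref{seven} shows that the upper bound does have exceptions for each
$n$ with $6\le n\le40$. We do not list the exceptional genera, nor do we
compute $OE_g(n)$ for every $g$.

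\medskip\noindent\textbf{Question 1.} {\it Which Hurwitz actions extend over
$S^{40}$? Is $OE_g(n)$ always realized by an orthogonal action?}

\medskip The upper bounds use the theorem of Dotzel and Hamrick \cite{DH} and
Mundet i Riera's nonlinear Jordan theorem \cite{Mu}. The latter depends on
the classification of finite simple groups. For orthogonal actions it can be
replaced by Jordan's classical theorem.

\section{Large quotient groups acting on $S^n$}

In this section actions may reverse orientation. We write $\Fix(B)$ for the
fixed set of $B$ in $S^n$, and regard the empty set as a sphere of dimension
$-1$. We recall three known results.

\begin{itemize}
\item[(S)] (Smith, see \cite[Chapter III]{Br}.) If a finite $p$-group acts
smoothly on a closed manifold which is a mod $p$ homology sphere, then the
fixed set is again such a manifold. For odd $p$ its codimension is even.

\item[(DH)] (\cite{DH}.) If a finite $p$-group $P$ acts on $S^n$, there is
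a real representation $V$ of $P$ with $\dim V^B=\dim\Fix(B)+1$ for all
subgroups $B\le P$.

\item[(M)] (\cite[Theorem 1.2]{Mu}.) A finite group acting on $S^n$ has an
abelian subgroup, hence also a normal abelian subgroup, of index bounded in
terms of $n$.
\end{itemize}

We call $V$ in (DH) a \emph{linear model}. It is faithful and has dimension
$n+1$. If $P$ is abelian, the characters of $P$ occurring in $V\otimes\C$
are the \emph{weights} of $V$.

Let $\Delta$ be a finitely generated group, $H$ a subgroup of finite index,
and $\varepsilon:H\to\{\pm1\}$ a homomorphism. Call the pair
$(H,\varepsilon)$ \emph{admissible} if $H$ has an action on $\Z$, with
infinite image, in which each $h$ acts as $t\mapsto\varepsilon(h)t+c(h)$.
The \emph{index} of the pair is $[\Delta:H]$. So $H$ belongs to an
admissible pair exactly when it maps onto $\Z$ or $D_\infty$.

\begin{theorem}\label{linear}
For a finitely generated group $\Delta$ and $n\ge1$ the following are
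equivalent.

(a) $\Delta$ has finite quotients of arbitrarily large order acting on $S^n$.

(b) $\Delta$ has finite quotients of arbitrarily large order which embed in
$O(n+1)$.

(c) $\Delta$ has an admissible pair of index at most $(n+1)/2$.
\end{theorem}

For a linear action, the group permutes the weights of a normal abelian
subgroup, and one takes for $H$ the stabilizer of a pair
$\{\chi,\chi^{-1}\}$. For a nonlinear action we only know that the
\emph{kernels} of the weights of a linear model are permuted. The next two
lemmas make up for this. The first is a version of the known restriction on
actions of metacyclic groups; compare \cite{Zi}.

Let $p$ be odd and let $M$ be a closed manifold which is a mod $p$ homology
sphere. Then $M$ is empty, or two points, or connected and orientable. So a
diffeomorphism $f$ of $M$ acts on the reduced mod $p$ cohomology by a sign
$\deg(f|M)$. We take this sign to be $1$ if $M$ is empty.

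\begin{lemma}\label{degree}
Let $C\cong\Z_p$ act on such an $M$, possibly trivially, with fixed set $F$
of codimension $2m$. Suppose that $f(cx)=c^uf(x)$ for all $c\in C$ and
$x\in M$, where $u$ is prime to $p$. Then
$$\deg(f|M)\equiv u^m\deg(f|F)\pmod p.$$
\end{lemma}

\begin{proof}
Use Borel cohomology with coefficients in $\Z_p$, and let $\hat M$, $\hat F$
be the cones on $M$, $F$. The $H^*(BC)$-modules $H_C^*(\hat M,M)$ and
$H_C^*(\hat F,F)$ are free of rank one, with generators $\tau_M$, $\tau_F$
of degrees $\dim M+1$, $\dim F+1$. Since $C$ acts freely outside $\hat F$,
restriction is an isomorphism in large degrees. Hence $\tau_M$ restricts to
a nonzero multiple of $t^m\tau_F$, where $t$ generates $H^2(BC)$. The map
$f$, together with the automorphism $c\mapsto c^u$, multiplies $\tau_M$,
$\tau_F$ and $t$ by $\deg(f|M)$, $\deg(f|F)$ and $u$ respectively.
\end{proof}

Let $G$ be a finite group acting on $S^n$, let $A$ be a normal abelian
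$p$-subgroup, and let $V$ be a linear model for $A$. For a character $\psi$
of $A$, let $G_\psi$ consist of the elements of $G$ which send $\psi$ to
$\psi$ or $\psi^{-1}$ by conjugation. If $\psi$ has order greater than 2,
the exponent defines a homomorphism $\varepsilon_\psi:G_\psi\to\{\pm1\}$.

For a weight $\chi$ of order greater than 2, let $w(\chi)$ be the number of
irreducible summands of $V$ whose kernels are conjugate in $G$ to
$\ker\chi$. These summands are planes, so $w(\chi)\le(n+1)/2$.

\begin{lemma}\label{index}
Let $N\ge1$ be such that $\gamma^N$ centralizes $A$ for all $\gamma\in G$.
If $\chi$ is a weight of order greater than 2, then $[G:G_{\chi^{2N}}]$
divides $w(\chi)$.
\end{lemma}

\begin{proof}
Let $B=\ker\chi$, so that $A/B\cong\Z_{p^k}$, and let $B'/B$ be its subgroup
of order $p$. If $V$ has $m$ irreducible summands with kernel $B$, then
$$2m=\dim V^B-\dim V^{B'}=\dim\Fix(B)-\dim\Fix(B').$$
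The right hand side is unchanged when $B$ is conjugated in $G$. Therefore
$w(\chi)=m[G:L]$, where $L$ is the normalizer of $B$.

An element $\gamma\in L$ acts on $A/B$ as the $u$-th power for some integer
$u$ with $u^N\equiv1\pmod{p^k}$. Let $L_0\le L$ be defined by
$u\equiv\pm1\pmod p$ for odd $p$, and by $u\equiv\pm1\pmod4$ for $p=2$. If
$p=2$, then $L_0=L$. If $p$ is odd, Lemma \ref{degree} for the action of
$B'/B$ on $\Fix(B)$ gives $u^m\equiv\pm1\pmod p$. So $L/L_0$ is a cyclic
group of exponent dividing $m$. In both cases $[G:L_0]$ divides $w(\chi)$.

It remains to see that $L_0\le G_{\chi^{2N}}$. For $\gamma\in L_0$ choose
$v=\pm u$ congruent to 1 modulo $p$, or modulo 4 if $p=2$. For such an
integer, $v^{2N}-1$ and $2N(v-1)$ have the same $p$-adic valuation. Since
$p^k$ divides the first, it divides the second. Thus $\gamma$ sends
$\chi^{2N}$ to $\chi^{\pm2N}$.
\end{proof}

When $G$ is a quotient of $\Delta$, we write $\Delta_\psi$ for the preimage
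of $G_\psi$, and view $\varepsilon_\psi$ as a homomorphism on $\Delta_\psi$.

\begin{lemma}\label{setting}
Let $\mathcal G$ be a family of finite quotients of $\Delta$, of unbounded
order, each acting on $S^n$. There are integers $N\ge1$ and $R\ge2$ with the
following property. For arbitrarily large prime powers $q$, some
$G\in\mathcal G$ has a normal abelian subgroup $A$ of exponent $q$ such that

(1) $\gamma^N$ centralizes $A$ for all $\gamma\in G$;

(2) $(\Delta_\psi,\varepsilon_\psi)$ is admissible for every character
$\psi$ of $A$ of order greater than $R$.
\end{lemma}

\begin{proof}
The group $\Delta$ has finitely many subgroups of each finite index. By (M),
after passing to a subfamily of unbounded order, there is a fixed normal
subgroup $K\le\Delta$ of finite index $N$ whose image in every $G$ is
abelian. These images have unbounded order and a bounded number of
generators. So their Sylow subgroups $A$ have unbounded exponents. Each such
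$A$ is normal in $G$, satisfies (1), and is a $\Delta$-equivariant quotient
of $K$.

There are finitely many pairs $(H,\varepsilon)$ with $K\le\ker\varepsilon$.
For each of them consider the finitely generated abelian group
$$Q(H,\varepsilon)=K/\langle hkh^{-1}k^{-\varepsilon(h)}: h\in H,\ k\in K\rangle.$$
Let $R\ge2$ bound the orders of those $Q(H,\varepsilon)$ which are finite.
Suppose that $\psi$ has order greater than $R$, and put
$(H,\varepsilon)=(\Delta_\psi,\varepsilon_\psi)$. The pullback of $\psi$ to
$K$ factors through $Q(H,\varepsilon)$, so this group is infinite. Hence
there is a nonzero homomorphism $c:K\to\Z$ with
$c(hkh^{-1})=\varepsilon(h)c(k)$.

Let $\mathbb Q_\varepsilon$ be $\mathbb Q$ with $H$ acting by $\varepsilon$.
As $H/K$ is finite, the restriction
$H^1(H;\mathbb Q_\varepsilon)\to H^1(K;\mathbb Q_\varepsilon)^{H/K}$ is an
isomorphism. So $c$ extends to a crossed homomorphism
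$H\to\mathbb Q_\varepsilon$. As $H$ is finitely generated, a nonzero
multiple of it takes integer values. This gives the required action on $\Z$.
\end{proof}

In the situation of Lemma \ref{setting}, fix a linear model $V$ for $A$, and
call a weight \emph{large} if its order exceeds $2NR$. Since $V$ is
faithful, it has a weight of order $q$. Lemmas \ref{index} and \ref{setting}
give the following.
\begin{quote}
$(*)$ If $\chi$ is a large weight, then
$(\Delta_{\chi^{2N}},\varepsilon_{\chi^{2N}})$ is an admissible pair whose
index divides $w(\chi)$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{linear}]
Statement $(*)$ shows that (a) implies (c), and clearly (b) implies (a).
If $H$ has index $d$ and maps onto $\Z$ or $D_\infty$, it has
representations in $O(2)$ with finite images of arbitrarily large order. The
induced representations $\Delta\to O(2d)$ have the same property. So (c)
implies (b).
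\end{proof}

The next obstruction is the reason why the constants $24$ and $40$ first
occur for $n=6$ and $n=10$, and not for $n=5$ and $n=9$. The last step of its
proof is close to the mod 2 relations for dihedral actions in \cite{Do}.

\begin{proposition}\label{parity}
Let $n\equiv1\pmod4$. Suppose that $\Delta$ has finite quotients of
arbitrarily large order acting orientation-preservingly on $S^n$, and that
it has no admissible pair of index less than $(n+1)/2$. Then for every
involution $x\in\Delta$ there is an admissible pair $(H,\varepsilon)$ of
index $(n+1)/2$ with $x\in H$ and $\varepsilon(x)=1$.
\end{proposition}

\begin{proof}
Take $G$ and $A$ from Lemma \ref{setting}, with $q=p^k>4NR$. By $(*)$, a
weight $\chi$ of order $q$ has $w(\chi)=(n+1)/2$. So all weights of $V$ have
order $q$.

Suppose that the conclusion fails for $x$, and write $x$ also for its image
in $G$. For any weight $\chi$, the pair attached to $\chi^{4N}$ is
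admissible. Its group contains $\Delta_{\chi^{2N}}$, so its index is
$(n+1)/2$. Hence $x$ does not fix $\chi^{4N}$, and so it does not fix
$\chi^2$. This means that $\chi^2$ is nontrivial on the subgroup
$$D=\{a^{-1}xax^{-1}: a\in A\},$$
on which $x$ acts by inversion. Thus no weight is trivial on the group $D^2$
of squares in $D$, and $\Fix(D^2)=\emptyset$.

Let $p$ be odd. Choose subgroups $1=D_0<D_1<\dots<D_s=D$, each of index $p$
in the next. Apply Lemma \ref{degree} with $u=-1$ to the action of
$D_{j+1}/D_j$ on $\Fix(D_j)$, for each $j$. The codimensions add up to
$n+1$, so $\deg(x|S^n)=(-1)^{(n+1)/2}=-1$.

Let $p=2$. Take a linear model $V'$ for the $2$-group $\langle D,x\rangle$.
Since $\Fix(D^2)=\emptyset$, each weight $\lambda$ of $D$ on $V'$ differs
from $\lambda^{-1}$. As $x$ exchanges the weight spaces of $\lambda$ and
$\lambda^{-1}$, it has trace 0. So $\Fix(x)$ is nonempty and has the odd
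codimension $(n+1)/2$.

In both cases $x$ reverses the orientation, a contradiction.
\end{proof}

\section{Maximum orders of group actions extendable over $S^n$}

\begin{theorem}\label{main}
Let $c_n$ be given by Table 1.

(1) For every $n\ge3$, $\limsup_{g\to\infty}OE_g(n)/(g-1)=c_n$.

(2) For $n\ge6$, $OE_g(n)\le c_n(g-1)$ for all but finitely many $g$.
Equality holds for infinitely many $g$, and is realized by orthogonal
actions.

(3) For $n\ge6$, $OE_g(n)\ge8(g+1)$ for all $g$, with equality for
infinitely many $g$.
\end{theorem}

The upper bounds use only that $G$ acts both on $\Sigma_g$ and on $S^n$. We
first recall some facts about Fuchsian groups.

If $G$ acts on $\Sigma_g$, it is the quotient of the cocompact Fuchsian
group $\Delta=\pi_1^{orb}(\Sigma_g/G)$ by a torsion-free normal subgroup.
Let $\Sigma_g/G$ have genus $h$ and cone points of orders $m_1,\dots,m_s$,
called the periods. The Riemann-Hurwitz formula reads
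$$|G|=\frac{2(g-1)}{\mu(\Delta)},\qquad
\mu(\Delta)=2h-2+\sum_j\Bigl(1-\frac1{m_j}\Bigr).$$
A subgroup $H$ of index $d$ has $\mu(H)=d\mu(\Delta)$. The conjugacy classes
of nontrivial maximal finite subgroups correspond to the cone points. If
$h=0$ we write $\Delta=(m_1,\dots,m_s)$. Then $\Delta$ is generated by
elements $x_j$ of orders $m_j$ with $x_1\cdots x_s=1$.

\begin{lemma}\label{fuchs}
Let $(H,\varepsilon)$ be an admissible pair in $\Delta$ with $\mu(H)<1/2$.
Then $H=(2,2,2,2k)$ with $k\ge2$, so $\mu(H)=\frac12-\frac1{2k}\ge\frac14$.
Every generator of a maximal finite subgroup of $H$ has $\varepsilon=-1$. If
the index is 2, then $\Delta=(2,4,4k)$.
\end{lemma}

\begin{proof}
Since $\mu(H)<1/2$, the group $H$ has genus 0 and at most four periods. Each
generator $x_j$ acts on $\Z$ trivially or by a reflection, and the number of
reflections is even. If it is 0 or 2, the image of $H$ has order at most 2.
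So there are four generators and all act by reflections. Hence all periods
are even, and $0<\mu(H)<1/2$ leaves only $(2,2,2,2k)$. A generator of a
maximal finite subgroup is conjugate to an odd power of some $x_j$, so it
has $\varepsilon=-1$.

If the index is 2, the covering involution of the orbifold $(2,2,2,2k)$ has
exactly two fixed points. It must fix the cone point of order $2k$ and one
cone point of order 2, and exchange the other two. The quotient is
$(2,4,4k)$.
\end{proof}

The groups $(2,4,4k)$ have large quotients even in $O(4)$, so
Theorem \ref{linear} does not exclude them for $n=4,5$. Here we must use
that the kernel is torsion-free.

\begin{lemma}\label{low}
Let $\Delta=(2,4,4k)$, where either $n=4$ and $k\ge2$, or $n=5$ and $k=2$.
The finite quotients of $\Delta$ with torsion-free kernel which act
orientation-preservingly on $S^n$ have bounded order.
\end{lemma}

\begin{proof}
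Let $z\in\Delta$ be the generator of order $4k$. Lemma \ref{fuchs} applies
to every admissible pair $(H,\varepsilon)$ of index at most $(n+1)/2$. The
index is not 1, since $\mu(\Delta)<1/4$. If it were 3, then $k=2$,
$\mu(H)=3/8$ and $H=(2,2,2,8)$. But the generator of order 4 fixes one of
the three cosets, so 4 would be a period of $H$. Hence the index is 2,
$H=(2,2,2,2k)$, and $\varepsilon(z^2)=-1$.

Suppose that the orders are unbounded. A finite group acting
orientation-preservingly on $S^4$ is isomorphic to a subgroup of $SO(5)$
\cite{CKS}. So for $n=4$ we may assume that the actions are orthogonal.

Take $G$ and $A$ from Lemma \ref{setting}, with $q>2e$, where $e=(2NR)!$. By
$(*)$ and the first paragraph, each large weight $\chi$ has $w(\chi)=2$, and
$z^2$ inverts $\chi^{2N}$. As $\dim V\le6$, the large weights fill exactly
four dimensions of $V$, and they all have order $q$.

Let $A'=\{a^e:a\in A\}$. On $A'$ the large weights have order greater than
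2, and the other weights are trivial. Since $V$ is faithful, $z^2$ acts on
$A'$ by inversion. Moreover $A'$ and its subgroup of squares have the same
fixed set $F$. This set is $G$-invariant, and it is a pair of points if
$n=4$ and a circle if $n=5$.

Let $\nu$ be the normal bundle of $F$. The four weights of $A'$ on a fibre
of $\nu$ have order greater than 2. They are the same on all fibres, because
$F$ is connected or the action is orthogonal. So $z$ permutes them. As $z^2$
inverts each of them, they form a single orbit
$\lambda_1,\lambda_2,\lambda_1^{-1},\lambda_2^{-1}$ of length four. Thus
$\nu=\nu_1\oplus\nu_2$, where $\nu_j$ is a plane bundle oriented by
$\lambda_j$. The element $z$ exchanges $\nu_1$ and $\nu_2$, preserving the
orientation in one direction and reversing it in the other. So $z$ reverses
the orientation of $\nu$, and $z^2$ reverses that of each $\nu_j$.

If $n=5$, it follows that $z$ reverses the circle $F$. Hence for both values
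of $n$ the element $z^2$ fixes $F$ pointwise. At a point of $F$ it acts on
each of the two normal planes by a reflection. So the derivative of $z^4$
there is the identity, and $z^4=1$ in $G$. But $z$ has order $4k\ge8$ in
$G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=3$ follows from \cite{WWZZ2}. An orthogonal action on $S^n$
extends to all larger spheres. So the lower bounds in (1) and (2) follow
from Examples \ref{eight} and \ref{schwarz}--\ref{klein}. Part (3) follows
from Example \ref{accola} and the fact that $O_g=8(g+1)$ for infinitely many
$g$ \cite{Ac,Ma}.

It remains to prove the upper bounds. Suppose that for infinitely many $g$
some group $G$ acts on $\Sigma_g$ and on $S^n$ with $|G|>(c_n+\eta)(g-1)$.
Here $\eta=0$ if $n\ge6$, and $\eta>0$ is fixed if $n=4,5$. The
corresponding Fuchsian groups satisfy $\mu(\Delta)<2/(c_n+\eta)$.

For $n\ge5$ this bound is less than $1/6$, so only finitely many $\Delta$
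occur. For $n=4$ it is less than $1/4$, so only finitely many occur besides
the groups $(2,3,m)$. The latter are all quotients of $\Z_2*\Z_3$. Neither
this group nor its unique subgroup $\Z_3*\Z_3$ of index 2 maps onto $\Z$ or
$D_\infty$. By Theorem \ref{linear}, the groups $(2,3,m)$ account for only
finitely many $g$ when $n=4$.

So we may assume that $\Delta$ is fixed. Let $(H,\varepsilon)$ be an
admissible pair of least index $d$. By Theorem \ref{linear} it exists and
$d\le(n+1)/2$. For $n\ge41$ the upper bound is Hurwitz's theorem. There are
five other cases.

\medskip\noindent\textbf{Case 1:} $11\le n\le40$. Here $\mu(\Delta)<1/24$,
so $\Delta=(2,3,7)$ and $\mu(H)\le20/42<1/2$. By Lemma \ref{fuchs}, $H$ has
an element of even order at least 4. But $\Delta$ has none.

\medskip\noindent\textbf{Case 2:} $n=10$. Here $\mu(\Delta)<1/20$ and
$d\le5$. So $\mu(H)<1/4$, contrary to Lemma \ref{fuchs}.

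\medskip\noindent\textbf{Case 3:} $6\le n\le9$. Here $\mu(\Delta)<1/12$, so
$\Delta$ is one of
$$(2,3,7),\ (2,3,8),\ (2,4,5),\ (2,3,9),\ (2,3,10),\ (2,3,11),$$
with $\mu=\frac1{42},\frac1{24},\frac1{20},\frac1{18},\frac1{15},\frac5{66}$.
If $d\le4$, then $\mu(H)<1/3$, so $\mu(H)=1/4$ by Lemma \ref{fuchs}. This
forces $\mu(\Delta)=1/16$, which is not in the list. Hence $d=5$ and $n=9$.

Let $x$ be the generator of $\Delta$ of order 2. By Proposition
\ref{parity} we can choose the pair of index 5 so that $x\in H$ and
$\varepsilon(x)=1$. But $\mu(H)<5/12$ and $x$ generates a maximal finite
subgroup. So Lemma \ref{fuchs} gives $\varepsilon(x)=-1$, a contradiction.

\medskip\noindent\textbf{Case 4:} $n=5$. Here $\mu(\Delta)<1/6$, so Lemma
\ref{fuchs} applies to all admissible pairs of index at most 3, and $d\ne1$.
If $d=2$, then $\Delta=(2,4,4k)$, and $\mu(\Delta)<1/6$ gives $k=2$. This
contradicts Lemma \ref{low}.

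So $d=3$. If 2 is a period of $\Delta$, Proposition \ref{parity} gives a
contradiction as in Case 3. Otherwise $\Delta$ is $(3,3,4)$ or $(3,3,5)$.
These groups are generated by elements of order 3, so $H$ is normal. Then
each period of $H$ is $m$ or $m/3$ for a period $m$ of $\Delta$. None of
these is 2, contrary to Lemma \ref{fuchs}.

\medskip\noindent\textbf{Case 5:} $n=4$. Here $\mu(\Delta)<1/4$ and $d\le2$.
By Lemma \ref{fuchs}, $d=2$ and $\Delta=(2,4,4k)$. This contradicts Lemma
\ref{low}.
\end{proof}

\noindent\textbf{Remark.} Statements (S), (DH) and (M) hold for smooth
integral homology spheres, so for $n\ge5$ the upper bounds hold for them too.
If the action on the sphere may reverse orientation, the same proof without
Proposition \ref{parity}, together with the same examples, gives the
constant 24 for $5\le n\le8$ and 40 for $n=9,10$. The constants for $n\ge11$
do not change.

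\section{Explicit models of large symmetries of $(S^n,\Sigma_g)$}

The torus $T^d=\{|z_1|=\dots=|z_d|=1\}\subset\C^d$ lies in a round sphere
$S^{2d-1}$. Let $M_d\subset O(2d)$ be the group of maps which permute the
coordinates, conjugate some of them, and multiply each by a complex number
of modulus one. It preserves $T^d$. The determinant of an element is $-1$
exactly when it conjugates an odd number of coordinates. Recall also that
$\gamma\mapsto\gamma\oplus\det\gamma$ embeds $O(2d)$ in $SO(2d+1)$.

\begin{example}\label{eight}
\emph{The constant 8 in $S^4$.} For $m\ge3$ let
$f=\operatorname{Re}(z_1^m+z_2^m)$ and $\Sigma=\{f=0\}\cap S^3$. Since $f$
is homogeneous with no critical point except 0, this is a smooth surface. It
is the union of two Milnor fibres of $z_1^m+z_2^m$ along their common
boundary. Each is connected with Euler characteristic $1-(m-1)^2$, so
$\Sigma$ has genus $g=(m-1)^2$.

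The group $G=\{\gamma\in M_2: f\circ\gamma=(\det\gamma)f\}$ has order
$8m^2$. An element exchanges the two sides of $\Sigma$ exactly when it
reverses the orientation of $S^3$, so $G$ preserves the orientation of
$\Sigma$. It acts faithfully because $\Sigma$ spans $\R^4$. This action
extends over $S^4$, and $|G|/(g-1)\to8$. These are the symmetries of
Lawson's surfaces $\xi_{m-1,m-1}$ \cite{La}; compare
\cite[Example 4.4]{WWZZ1}.
\end{example}

The next four examples use Macbeath's method of abelian coverings
\cite{Mb1}. The point is that these coverings can be taken inside $T^d$, so
the ambient sphere does not grow.

\begin{lemma}\label{cover}
Let $X\subset T^d$ be a closed connected orientable surface of genus $h>1$
such that $H_1(X)\to H_1(T^d)$ is nonzero. Suppose that a finite group
$W\subset M_d$ of order $c(h-1)$ preserves $X$, and acts on it faithfully
and orientation-preservingly. Then for infinitely many $g$ an action of
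order $c(g-1)$ on $\Sigma_g$ is induced by a subgroup $G\subset O(2d)$ on a
surface in $S^{2d-1}$. If $W\subset SO(2d)$, then $G\subset SO(2d)$.
\end{lemma}

\begin{proof}
Let $\pi:T^d\to T^d$ raise each coordinate to the $m$-th power. It is a
regular covering with group $(\Z_m)^d$. The lifts of an element of $W$ lie
in $M_d$ and have the same determinant as that element. Let $X_m$ be a
component of $\pi^{-1}(X)$, and let $G$ consist of the lifts of elements of
$W$ which preserve $X_m$.

The covering group permutes the components transitively, so $G$ maps onto
$W$. The kernel is the covering group of $X_m\to X$. Its order $\delta_m$ is
the order of the image of $H_1(X)$ in $(\Z_m)^d$, which tends to infinity
with $m$. So $G$ acts faithfully and orientation-preservingly on $X_m$, we
have $|G|=\delta_m|W|$, and the genus $g$ of $X_m$ satisfies
$g-1=\delta_m(h-1)$.
\end{proof}

\begin{example}\label{schwarz}
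\emph{The constants 12 in $S^5$ and 24 in $S^6$.} Let $X\subset T^3$ be the
zero set of $f=\operatorname{Re}(z_1+z_2+z_3)$, the usual model of Schwarz's
$P$-surface. Below the regular value 0, the Morse function $f$ has one
minimum and three critical points of index 1. So $X$ bounds a handlebody of
genus 3, which carries $H_1(T^3)$.

The permutations and conjugations of coordinates, together with
$z\mapsto-z$, generate a group of order 96 preserving $X$. It acts
faithfully, since only the identity fixes $(i,1,-1)$ and its two cyclic
permutations. The map $z\mapsto-z$ preserves the orientation of $T^3$ and
exchanges the sides of $X$, so it reverses the orientation of $X$. Hence the
subgroup $W$ preserving that orientation has order $48=24(3-1)$.

Lemma \ref{cover} gives groups $G\subset O(6)\subset SO(7)$ of order
$24(g-1)$. The groups $G\cap SO(6)$ have order at least $12(g-1)$.
\end{example}

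\begin{example}\label{humbert}
\emph{The constant 40 in $S^{10}$.} Let $\zeta=e^{2\pi i/5}$, take indices
modulo 5, and consider the classical intersection of quadrics
$$X=\Bigl\{x\in\R^5:\ \sum x_j^2=1,\ \sum\zeta^jx_j^2=0\Bigr\}.$$
The vector $(x_j^2)_j$ ranges over a pentagon $P$, with sides $x_j=0$ and
vertices $x_j=x_{j+2}=0$. Two consecutive coordinates never vanish together.
At least three coordinates are nonzero at each point, and any three of the
$\zeta^j$ are affinely independent. So $X$ is a regular level set, hence a
smooth orientable surface. It is obtained from $P$ by reflecting in the
sides, so it is connected. It has 32 faces, 80 edges and 40 vertices, and
therefore genus 5.

The sign changes and the permutations $j\mapsto\pm j+a$ form a group of
order 320 acting faithfully on $X$. A single sign change reverses the
orientation. So the orientation-preserving subgroup $W$ has order
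$160=40(5-1)$. Define $f:X\to T^5$ by
$$f_j(x)=\frac{x_j+ix_{j+1}}{|x_j+ix_{j+1}|}.$$
The group $W$ permutes the five coordinate planes $(x_j,x_{j+1})$. So it
acts on their direct sum $\C^5$ through $M_5$, and $f$ is equivariant.

We check that $f$ is an embedding. The point $f(x)$ determines which $x_j$
vanish, and the signs of the others. Suppose that at most one vanishes, say
$x_1,\dots,x_4\ne0$. Then $x_0/x_1$, $x_2/x_1$, $x_3/x_2$ and $x_4/x_3$ are
smooth functions of $f(x)$, and with the sign of $x_1$ they determine $x$
smoothly. Suppose that two vanish, say $x_0=x_2=0$. Then $x$ lies over a
vertex of $P$ and is determined by its signs. Near $x$, the functions
$x_0/x_1$ and $x_2/x_1$ of $f$ are local coordinates on $X$.

Finally take an arc in $X\cap\{x_j\ge0\text{ for all }j\}$ from the side
$x_0=0$ to the side $x_1=0$. Its four images under the sign changes of $x_0$
and $x_1$ form a loop on which $f_0$ has degree $\pm1$. So Lemma \ref{cover}
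applies, and gives groups $G\subset O(10)\subset SO(11)$ of order $40(g-1)$.
\end{example}

\begin{example}\label{fermat}
\emph{The constant 48 in $S^{11}$.} Let $X$ be the Fermat quartic
$x_1^4+x_2^4+x_3^4=0$ in $\C P^2$. It has genus 3, and
$W=(\Z_4)^2\rtimes S_3$, of order $96=48(3-1)$, acts on it holomorphically.
Let $\tau_j$ change the sign of $x_j$. It has four fixed points, so
$E_j=X/\tau_j$ has genus 1. Multiplying another coordinate by $i$ induces an
automorphism of $E_j$ of order 4 with a fixed point. So $E_j\cong\C/\Z[i]$.

The map $X\to E_1\times E_2\times E_3$ is an immersion, since no point is
fixed by two of the $\tau_j$. It is also injective. Indeed, if $y\ne x$ had
the same image as $x$, then $y=\tau_jx$ for all $j$, and so
$y=\tau_3x=\tau_1\tau_2x=x$. It is nonzero on $H_1$, since $X\to E_1$ has
degree 2.

The group $W$ permutes the $\tau_j$, so it acts on the product
$(\C/\Z[i])^3=T^6$. The linear part of an element is a monomial matrix $L$
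with nonzero entries in $\{\pm1,\pm i\}$. Hence $W\subset M_6$. Each entry
$\pm i$ conjugates one coordinate of $T^6$, and each entry $-1$ conjugates
two. So the determinant on $\R^{12}$ is $(\det L)^2$. This equals 1, because
the abelianization of $W$ is $\Z_2$. Lemma \ref{cover} gives groups
$G\subset SO(12)$ of order $48(g-1)$.
\end{example}

\begin{example}\label{klein}
\emph{The constant 84 in $S^{41}$.} Let $X$ be the Klein quartic, with
$W=PSL(2,7)$ of order $168=84(3-1)$, and let $\Lambda=H^1(X;\Z)$. The
following property of this well-known lattice (see \cite{El}) is what we
need. We include a proof.

\medskip\noindent\textbf{Claim:} {\it $\Lambda$ is generated by a $W$-orbit
$\{\pm\omega_1,\dots,\pm\omega_d\}$ with $d\le21$.}

\medskip\noindent\textbf{Proof of the Claim.} On the holomorphic 1-forms,
elements of orders 2 and 3 have traces $-1$ and 0. An element $t$ of order 4
has eigenvalues $1,i,-i$. A suitable element $s$ of order 7 has eigenvalues
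$\zeta,\zeta^2,\zeta^4$, where $\zeta=e^{2\pi i/7}$. So $s+s^2+s^4$ acts as
the scalar $\alpha=(-1+\sqrt{-7})/2$. This makes $\Lambda$ a free module of
rank 3 over the principal ideal domain $\mathcal O=\Z[\alpha]$. The group
$W$ acts $\mathcal O$-linearly with the above traces, and every
$W$-invariant subgroup is a submodule.

The vectors fixed by $t$ form a direct summand $\mathcal O\omega$. The
normalizer of $\langle t\rangle$ has order 8, and multiplies $\omega$ by
units of $\mathcal O$, that is by $\pm1$. Both signs occur, since a
reflection in this dihedral group has trace $-1$ and exchanges the
eigenvalues $\pm i$ of $t$. So the orbit of $\omega$ consists of at most 21
pairs $\pm\omega_j$.

Suppose that they do not generate $\Lambda$. Then for some prime
$\mathfrak p$ of $\mathcal O$ they span a proper nonzero invariant subspace
of the 3-dimensional space $\Lambda/\mathfrak p\Lambda$. The simple group
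$W$ does not embed in $SL_2$ of any field: in odd characteristic $SL_2$ has
only one involution, and in characteristic 2 it has no element of order 4.
So $W$ acts trivially on the subspace and on the quotient. Being perfect, it
acts trivially on $\Lambda/\mathfrak p\Lambda$. Taking traces gives
$-1\equiv3\equiv0\pmod{\mathfrak p}$, which is absurd. The Claim follows.

\medskip Represent the $\omega_j$ by harmonic forms and define $f:X\to T^d$ by
$$f_j(x)=\exp\Bigl(2\pi i\int_{x_0}^x\omega_j\Bigr).$$
By the Claim, $f$ is the Abel-Jacobi embedding followed by an injective
homomorphism from the Jacobian to $T^d$. So it is an embedding, injective on
$H_1$. Each $\gamma\in W$ permutes the $\omega_j$ up to sign. So there is a
unique element of $M_d$ with this signed permutation which carries $f$ to
$f\circ\gamma$. This embeds $W$ in $M_d$, and in $SO(2d)$ because $W$ is
perfect.

Lemma \ref{cover} now gives Hurwitz actions of groups
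$G\subset SO(42)$ on surfaces in $S^{41}$. Here $\delta_m=m^6$, so these are
Macbeath's surfaces of genus $2m^6+1$. By Theorem \ref{main}, for large $m$
these actions extend over no smaller sphere, even nonlinearly.
\end{example}

\begin{example}\label{accola}
\emph{The order $8(g+1)$ in $S^6$.} Let $m=g+1$. The Accola-Maclachlan
surface of genus $g$ is the quotient of
$$\{(u,v,y)\in\C^3:\ |u|^2+|v|^2=1,\ y^2=u^{2m}+v^{2m}\}$$
by the circle action with weights $(1,1,m)$. The maps
$u\mapsto e^{\pi i/m}u$, $u\leftrightarrow v$ and $y\mapsto-y$ generate a
group of $8m$ automorphisms. Consider the map
$$(u,v,y)\mapsto(|u|^2-|v|^2,\ 2u\bar v,\ y\bar u^m,\ y\bar v^m)
\in S^2\times\C^2\subset\R^7.$$
The first two entries determine $[u:v]$, and the last two then determine
$y/u^m$ or $y/v^m$. So this is an embedding. The group acts by rotations on
$S^2$ and unitarily on $\C^2$, hence through $SO(7)$. Radial projection
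embeds $S^2\times\C^2$ equivariantly in $S^6$.
\end{example}

\begin{example}\label{seven}
\emph{An exceptional genus.} The group $G=PSL(2,8)$ has a Hurwitz action on
$\Sigma_7$ \cite{Mb2}. It also has a representation in $SO(7)$ in which
elements of orders 2, 3, 7 and 9 have traces $-1$, 1, 0 and
$-2\cos(2\pi j/9)$ with $3\nmid j$ \cite{At}. Their fixed spaces have
dimensions 3, 3, 1 and 1.

A subgroup $L$ fixing a 3-dimensional subspace has no element of order 7 or
9. So $3\le(6+|L|)/|L|$, that is $|L|\le3$. A subgroup properly containing
$\Z_7$ contains a dihedral group of order 14 or $(\Z_2)^3$, and neither
fixes a nonzero vector. Hence each of $\Z_2$, $\Z_3$, $\Z_7$ is the exact
stabilizer of a point of $S^6$. At that point the normal space to its fixed
set contains every faithful rotation representation of the stabilizer. So
small discs around the three branch orbits of $\Sigma_7$ embed
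equivariantly, with the punctured discs lying in the free part
$U\subset S^6$.

The complement of $U$ has codimension 4, so $U$ is connected and simply
connected. Hence the embedding extends to an equivariant map sending the
rest of $\Sigma_7$ into $U$. General position in the 6-manifold $U/G$ makes
it an embedding. Thus $OE_7(n)=84(7-1)$ for all $n\ge6$, and the exceptions
in Theorem \ref{main}(2) cannot be omitted for any $n\le40$.
\end{example}

\begin{thebibliography}{WWZZ2}

\bibitem[Ac]{Ac} R. D. M. Accola, On the number of automorphisms of a closed
Riemann surface, Trans. Amer. Math. Soc. 131 (1968), 398--408.

\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker,
R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to Compact Transformation
Groups}, Academic Press, 1972.

\bibitem[CKS]{CKS} W. Chen, S. Kwasik, R. Schultz, Finite symmetries of
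$S^4$, Forum Math. 28 (2016), 295--310.

\bibitem[Do]{Do} R. M. Dotzel, An Artin relation (mod 2) for finite group
actions on spheres, Pacific J. Math. 114 (1984), 335--343.

\bibitem[DH]{DH} R. M. Dotzel, G. C. Hamrick, $p$-group actions on homology
spheres, Invent. Math. 62 (1981), 437--442.

\bibitem[El]{El} N. D. Elkies, The Klein quartic in number theory, in
\emph{The Eightfold Way}, MSRI Publ. 35, 1999, 51--101.

\bibitem[La]{La} H. B. Lawson, Complete minimal surfaces in $S^3$, Ann. of
Math. 92 (1970), 335--374.

\bibitem[Mb1]{Mb1} A. M. Macbeath, On a theorem of Hurwitz, Proc. Glasgow
Math. Assoc. 5 (1961), 90--96.

\bibitem[Mb2]{Mb2} A. M. Macbeath, On a curve of genus 7, Proc. London Math.
Soc. 15 (1965), 527--542.

\bibitem[Ma]{Ma} C. Maclachlan, A bound for the number of automorphisms of a
compact Riemann surface, J. London Math. Soc. 44 (1969), 265--272.

\bibitem[Mu]{Mu} I. Mundet i Riera, Finite group actions on homology spheres
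and manifolds with nonzero Euler characteristic, J. Topol. 12 (2019),
744--758.

\bibitem[WWW]{WWW} C. Wang, S. Wang, Z. Wang, Embedding periodic maps of
surfaces into those of spheres with minimal dimensions, arXiv:2408.13749.

\bibitem[WWZZ1]{WWZZ1} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, Extending
finite group actions on surfaces over $S^3$, arXiv:1209.1158.

\bibitem[WWZZ2]{WWZZ2} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, Embedding
surfaces into $S^3$ with maximum symmetry, arXiv:1209.1170.

\bibitem[WW]{WW} C. Wang, Z. Wang, Equivariant embeddings of Riemann
surfaces in Euclidean spaces with minimal dimensions, arXiv:2511.16176.

\bibitem[Wa]{Wa} Z. Wang, Equivariant embeddings of manifolds into Euclidean
spaces, arXiv:2208.14633.

\bibitem[Zi]{Zi} B. Zimmermann, On minimal actions of linear fractional and
finite simple groups on homology spheres, arXiv:math/0605465.

\end{thebibliography}

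\end{document}
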